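# Integrals Determined by an Indeterminate Moment Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all functions whose integral is the same for every solution of an indeterminate Hamburger moment problem. Among the functions integrable with respect to all solutions, they are exactly the entire functions of exponential type zero. For the remaining functions we show that the sharp Chebyshev–Markov bounds are attained by entire majorants and minorants. Both results extend to products of indeterminate moment sequences in any number of variables. We also prove that the set of solutions, as an abstract convex set, determines the moment problem up to an affine change of variable. The results are made explicit for the $q^{-1}$-Hermite and log-normal moments.

**Running title:** Determined Integrals.

*Key words and phrases.* Indeterminate moment problems, entire functions of exponential type zero, Chebyshev–Markov inequalities, $q$-beta integrals, $q^{-1}$-Hermite polynomials.

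---

**1. Introduction.** The $q^{-1}$-Hermite polynomials have infinitely many orthogonality measures, yet certain $q$-beta integrals take the same value for all of them. For $0<q<1$ write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$ and
$$\chi_t(x)=(-te^{\xi};q)_\infty(te^{-\xi};q)_\infty,\qquad x=\sinh\xi .$$
Ismail and Masson [10] proved that, for small $t_j$ and every normalized orthogonality measure $\mu$,
$$\int\prod_{j=1}^4\chi_{t_j}\,d\mu=\frac{\prod_{1\le j<k\le4}(-t_jt_k/q;q)_\infty}{(t_1t_2t_3t_4q^{-3};q)_\infty}.\tag{1.1}$$
Berg and Ismail [5] derived (1.1) from Parseval's formula. By attaching the weight $\chi_{t_1}\chi_{t_2}$ to $\mu$ they climbed to the next system of orthogonal polynomials, and again the result did not depend on $\mu$.

This raises two questions about any indeterminate moment problem. Which integrals do the moments determine? Between which bounds do the other integrals lie? We answer both.

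Let $(s_n)$ be an indeterminate Hamburger moment sequence with $s_0=1$, and let $V$ be the set of its solutions. This set is convex and weakly compact. Let $L$ be the linear functional with $L(x^n)=s_n$, let $P_n$ be the orthonormal polynomials, and put
$$K(z)=\sum_{n=0}^\infty|P_n(z)|^2 .$$
An entire function has *type zero* if it is $O(e^{\varepsilon|z|})$ for every $\varepsilon>0$. We use the following classical facts, see [1], [16].

(A) The series for $K$ converges uniformly on compact sets, and $K(z)=O(e^{\varepsilon|z|})$ for every $\varepsilon>0$. Conversely, a measure with infinite support and $K(i)<\infty$ is indeterminate.

(B) For real $x$ the largest mass at $x$ of a solution is $1/K(x)$, and exactly one solution $\mu_x$ has this mass. This *N-extremal* solution is carried by the zeros of $(z-x)k_x(z)$, where $k_x(z)=\sum P_n(x)P_n(z)$, and it has mass $1/K(y)$ at each zero $y$. In particular, two N-extremal solutions are equal or have disjoint supports.

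(C) A linear functional on the polynomials in $d$ variables which is non-negative on non-negative polynomials is given by a positive measure (Hamburger, Haviland).

Let $\mathcal H$ be the Hilbert space of the functions $g=\sum c_nP_n$ with $\|g\|^2=\sum|c_n|^2<\infty$. By (A) they are entire of type zero, and
$$|g(z)|^2\le K(z)\|g\|^2,\qquad \int|g|^2d\mu=\|g\|^2\quad(\mu\in V).\tag{1.2}$$

We call a Borel function $f$ on $\mathbf R$ *admissible* if it is integrable with respect to every $\mu\in V$. We call it *determined* if, in addition, $\int f\,d\mu$ does not depend on $\mu\in V$. We put
$$\|f\|_V=\sup_{\mu\in V}\int|f|\,d\mu .$$
Functions are never identified up to null sets, since by (B) every point is an atom of some solution.

**Theorem 1.1.** *An admissible function is determined if and only if it is the restriction to $\mathbf R$ of an entire function of type zero. The non-negative determined functions are exactly the functions $|g|^2$, $g\in\mathcal H$.*

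Thus the condition which separates determined integrals from undetermined ones is the same for all moment problems. The proof rests on the solution of the extremal problem.

**Theorem 1.2.** *A Borel function $f\ge0$ is admissible if and only if $f\le|g|^2$ on $\mathbf R$ for some $g\in\mathcal H$. In this case*
$$\sup_{\mu\in V}\int f\,d\mu=\min\{\|g\|^2:\ g\in\mathcal H,\ |g|^2\ge f\text{ on }\mathbf R\}.\tag{1.3}$$

No regularity or growth condition is imposed on $f$. For the indicator function of a point, (1.3) is the formula for the maximal mass in (B).

In several variables there is no Nevanlinna parametrization, and non-negative polynomials need not be sums of squares. Nevertheless the theorems survive for products. Let $(s^{(1)}_n),\dots,(s^{(d)}_n)$ be normalized indeterminate sequences. Let $W$ be the set of *all* positive measures on $\mathbf R^d$ with the moments $s^{(1)}_{n_1}\cdots s^{(d)}_{n_d}$, whether they are product measures or not. Admissible functions, determined functions and $\|f\|_W$ are defined as above.

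**Theorem 1.3.** *A function admissible for $W$ is determined if and only if it is the restriction of an entire function of type zero on $\mathbf C^d$. Every admissible $f\ge0$ has a determined majorant whose integral equals $\|f\|_W$.*

In one variable, all the sets $V$ are parametrized by the same class of Pick functions, and all have dense sets of extreme points [4]. One might therefore expect them to be isomorphic as convex sets. They are not.

**Theorem 1.4.** *Let $V$ and $V'$ be the solution sets of two normalized indeterminate Hamburger moment problems. Let $\Phi:V\to V'$ be a bijection which preserves convex combinations. Then there are real numbers $\alpha\ne0$ and $\beta$ such that, for every $\mu\in V$, the measure $\Phi(\mu)$ is the image of $\mu$ under $x\mapsto\alpha x+\beta$.*

Continuity of $\Phi$ is not assumed.

The closest earlier result is due to M. Riesz [15], see also Kimsey and Putinar [11]. For continuous $f$ of polynomial growth he expressed the bounds for $\int f\,d\mu$ through polynomial majorants and minorants, and he showed that only polynomials are determined. This class excludes integrands such as that of (1.1), and the infimum over polynomial majorants need not be attained. For finitely many moments the duality goes back to Chebyshev and Markov, see [12], [9]. For several variables see [14], [11].

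It is also known that, when the polynomials are not dense in a weighted space, their closure consists of entire functions of type zero, see [3]. This is related to the necessity in Theorem 1.1. The sufficiency is more delicate, and it fails if $f$ is only assumed integrable for the two measures being compared (Remark 3.5).

The difference quotient in Section 3 is a device familiar from de Branges' work [7]. Sums of products of functions from a model space were studied by Baranov, Bessonov and Kapustin [2]. They prove an analogue of our Lemma 2.1 and, using a lemma of Dyakonov, show that the non-negative sums are squares. Their space is defined by such sums, whereas here the representation as a square is a conclusion.

In Section 2 we solve the extremal problem, and in Section 3 we prove Theorem 1.1 and its Stieltjes version. Section 4 treats several variables. In Section 5 we prove Theorem 1.4 and describe all positive weights which can be attached to an indeterminate moment problem. In Section 6 we return to the $q^{-1}$-Hermite ladder and find where it ends.

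**2. The Extremal Problem.** We first note that an admissible $f$ has $\|f\|_V<\infty$. Otherwise there are $\mu_k\in V$ with $\int|f|\,d\mu_k\ge2^k$, and $f$ is not integrable for the solution $\sum_{k\ge1}2^{-k}\mu_k$.

This remark and the next two lemmas hold for any solvable moment problem on $\mathbf R^d$, with functional $L$ and solution set $V$.

**Lemma 2.1.** *Let $\nu$ be a positive measure such that $\int p\,d\nu\le L(p)$ for all polynomials $p\ge0$. Then $\nu\le\mu$ for some $\mu\in V$.*

**Proof.** By (C) the functional $L(p)-\int p\,d\nu$ is given by a positive measure. Add this measure to $\nu$. $\Box$

**Lemma 2.2.** *Let $f\ge0$ be any function for which*
$$c=\sup_{\mu\in V}\sum_x f(x)\mu(\{x\})<\infty.\tag{2.1}$$
*For every finite set $S$ and every $c'>c$ there is a polynomial $p\ge0$ with $L(p)\le c'$ and $p\ge f$ on $S$.*

**Proof.** We may assume that $S=\{x_1,\dots,x_m\}$ and that all $f(x_j)>0$. Let $\Gamma$ be the convex set of those $v\in\mathbf R^m$ for which some polynomial $p\ge0$ satisfies $L(p)\le c'$ and $p(x_j)\ge v_j$ for all $j$.

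Suppose that $(f(x_j))\notin\Gamma$. Then there is a vector $\lambda\neq0$ with
$$\sum\lambda_jv_j\le\gamma:=\sum\lambda_jf(x_j),\qquad v\in\Gamma .$$
Since $\Gamma$ contains the negative orthant, all $\lambda_j\ge0$, and so $\gamma>0$. By homogeneity,
$$\sum\lambda_jp(x_j)\le\gamma L(p)/c'\qquad\text{for all }p\ge0 .$$
By Lemma 2.1 some $\mu\in V$ has mass at least $c'\lambda_j/\gamma$ at each $x_j$. Hence $\sum f(x)\mu(\{x\})\ge c'$, which contradicts (2.1). $\Box$

We now return to an indeterminate problem on the line.

**Proposition 2.3.** *Let $f\ge0$ be any function on $\mathbf R$, not identically zero, which satisfies (2.1). Then there is $g\in\mathcal H$ without zeros in the open upper half-plane such that $|g|^2\ge f$ on $\mathbf R$ and $\|g\|^2\le c$.*

**Proof.** Closed balls of $\mathcal H$ are compact for locally uniform convergence. Indeed, a bounded sequence has a subsequence along which every coefficient converges, and (A) controls the tails.

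Let $c'>c$, and let $S$ be a non-empty finite set on which $f>0$. Let $B(S,c')$ consist of the $g\in\mathcal H$ which have no zeros in the upper half-plane and satisfy $\|g\|^2\le c'$ and $|g|^2\ge f$ on $S$. This set is compact by Hurwitz's theorem. It is non-empty by Lemma 2.2, because a non-zero polynomial $p\ge0$ equals $|g|^2$ on $\mathbf R$ for a polynomial $g$ without zeros in the upper half-plane.

Any finite intersection of the sets $B(S,c')$ contains another set of the same kind. Hence all of them have a common element $g$. $\Box$

**Proof of Theorem 1.2.** If $f\le|g|^2$, then $\|f\|_V\le\|g\|^2$ by (1.2). If $f$ is admissible, then (2.1) holds with $c\le\|f\|_V$. Proposition 2.3 then gives a majorant $|g|^2$ with $\|g\|^2\le\|f\|_V$. $\Box$

**Corollary 2.4.** *Let $f$ be real and admissible. There are determined functions $F_-\le f\le F_+$ whose integrals are the infimum and the supremum of $\int f\,d\mu$ over $V$. A solution attains the supremum if and only if it is carried by the set $\{f=F_+\}$. If $f$ is continuous, then $\mu\mapsto\int f\,d\mu$ is weakly continuous on $V$, so both bounds are attained.*

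**Proof.** Choose $h\in\mathcal H$ with $|f|\le|h|^2$. Let $g$ be extremal in (1.3) for $f+|h|^2$, and put $F_+=|g|^2-|h|^2$. Treat $-f$ in the same way. The second assertion follows from $\int(F_+-f)\,d\mu\ge0$.

For continuous $f$ the two functions $\mu\mapsto\int(|h|^2\pm f)\,d\mu$ are lower semicontinuous and have a constant sum. Hence they are continuous. $\Box$

**3. The Determined Functions.** We need a standard estimate of Phragmén–Lindelöf type, cf. [13].

**Lemma 3.1.** *Let $u$ and $v$ be entire of type zero with $|u|\le|v|$ on $\mathbf R$, and let $v$ have no zeros in the open upper half-plane. Then $|u|\le|v|$ in that half-plane.*

**Proof.** The quotient $u/v$ is holomorphic on the closed half-plane and is bounded by $1$ on $\mathbf R$. By Jensen's formula the mean of $\log|v|$ over the circle $|z|=r$ is bounded below for $r\ge1$. Therefore
$$\int_0^\pi\log^+|(u/v)(re^{i\theta})|\,d\theta=o(r).$$
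For fixed $z$, the harmonic measure of the half-disc of radius $r$ has density $O(1/r)$ with respect to $d\theta$ on the arc. Letting $r\to\infty$ gives $\log|(u/v)(z)|\le0$. $\Box$

**Lemma 3.2.** *If $f$ is entire of type zero and admissible, then*
$$|f(z)|\le\|f\|_VK(z)\quad(z\in\mathbf C),\qquad \lim_{t\to\pm\infty}\frac{f(it)}{K(it)}=0.\tag{3.1}$$

**Proof.** Assume $f\not\equiv0$, and apply Proposition 2.3 to $|f|$. Lemma 3.1, with $v=g^2$ and with $u(z)=f(z)$ or $u(z)=\overline{f(\bar z)}$, gives
$$\max\{|f(z)|,|f(\bar z)|\}\le|g(z)|^2,\qquad \operatorname{Im}z\ge0 .$$
Since $K(\bar z)=K(z)$, the inequality in (3.1) follows from (1.2).

It remains to see that $|g(it)|^2/K(it)\to0$. This holds for polynomials $g$, because $K\ge|P_n|^2$ for every $n$. By (1.2) and approximation it holds for all $g\in\mathcal H$. $\Box$

**Proof of Theorem 1.1.** Let $f\ge0$ be determined, and let $g$ be extremal in (1.3). The non-negative function $|g|^2-f$ has integral zero for every solution, in particular for each $\mu_x$. Hence $f(x)=|g(x)|^2$ for all real $x$. Conversely, $|g|^2$ is determined by (1.2).

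If $f$ is real and determined, choose $h\in\mathcal H$ with $|f|\le|h|^2$ and apply this to $f+|h|^2$. We get
$$f(x)=g(x)\overline{g(\bar x)}-h(x)\overline{h(\bar x)},\tag{3.2}$$
and the right-hand side is entire of type zero. For complex $f$ take real and imaginary parts.

Now let $f$ be entire of type zero and admissible. Let $\sigma=\mu-\nu$ with $\mu,\nu\in V$, and put
$$T(z)=\int\frac{d\sigma(x)}{x-z},\qquad z\notin\mathbf R .$$
Since $\sigma$ annihilates the polynomials, every polynomial $p$ satisfies
$$p(z)^2T(z)=\int\frac{p(x)^2}{x-z}\,d\sigma(x).$$
Taking the supremum over $\|p\|=1$ we obtain
$$K(z)|T(z)|\le 2/|\operatorname{Im}z|.\tag{3.3}$$

Consider
$$G(z)=\int\frac{f(x)-f(z)}{x-z}\,d\sigma(x).$$
The integrand is bounded by $|f(x)|+\max_{|\zeta-z|\le2}|f(\zeta)|$, so $G$ is entire of type zero. By (3.1) and (3.3) we have $f(it)T(it)=o(1/|t|)$. Dominated convergence therefore gives
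$$-it\,G(it)=\int\frac{-it}{x-it}f(x)\,d\sigma(x)+it\,f(it)T(it)\longrightarrow\int f\,d\sigma,\qquad t\to\pm\infty.\tag{3.4}$$
In particular $G$ tends to zero along the imaginary axis. A function of type zero which is bounded on a line is constant, so $G\equiv0$. Now (3.4) shows that $\int f\,d\sigma=0$. $\Box$

By (3.2), every integral formula valid for all solutions is a linear combination of at most four instances of Parseval's formula. In this sense the method used in [5] for (1.1) is the only one. We can also measure how far an integral is from being determined.

**Corollary 3.3.** *For real admissible $f$,*
$$\sup_{\mu\in V}\int f\,d\mu-\inf_{\mu\in V}\int f\,d\mu=2\inf_p\|f-p\|_V,$$
*where $p$ runs through the real polynomials.*

**Proof.** The inequality $\le$ is clear. With the notation of Corollary 2.4 put $F=(F_++F_-)/2$. Then $2|f-F|\le F_+-F_-$, so $2\|f-F\|_V$ is at most the left-hand side. By (3.2) and (1.2), $F$ is a limit of real polynomials in the norm $\|\cdot\|_V$. $\Box$

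**Corollary 3.4.** *Suppose that a Stieltjes moment problem has more than one solution on $[0,\infty)$, and let $f$ be integrable with respect to all of them. Its integral is the same for all of them if and only if $f$ is the restriction of an entire function which is $O(e^{\varepsilon\sqrt{|z|}})$ for every $\varepsilon>0$.*

**Proof.** The map $x\mapsto x^2$ sends the solutions of the indeterminate Hamburger problem $(s_0,0,s_1,0,\dots)$ onto the solutions of the Stieltjes problem. Apply Theorem 1.1 to $f(x^2)$. $\Box$

**Remark 3.5.** Let $\mu_x\ne\mu_y$, and put $f(z)=(z-y)k_y(z)k_x(z)$. This function is entire of type zero. By (B) it vanishes on both supports except at the point $x$. So it is integrable for $\mu_x$ and $\mu_y$, but the two integrals differ.

**4. Several Variables.** Let $V_j$ and $K_j$ belong to the sequence $(s_n^{(j)})$. The set $W$ is weakly compact, and every point of $\mathbf R^d$ is an atom of some element of $W$. We prove the following three statements by induction on $d$.

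(a) An admissible entire function $f$ of type zero satisfies $|f(z)|\le\|f\|_W\prod_jK_j(z_j)$ on $\mathbf C^d$.

(b) Such a function is determined.

(c) Every admissible $f\ge0$ has an entire majorant $F$ of type zero with $\|F\|_W=\|f\|_W$.

For $d=1$ these are Lemma 3.2 and Theorems 1.1 and 1.2. Let $d>1$. Write the points of $\mathbf R^d$ as $(x,y)$ with $y\in\mathbf R^{d-1}$, and let $W'$ be the solution set for the last $d-1$ sequences.

**Proof of (a).** Put $N(y)=\|f(\cdot,y)\|_{V_1}$. We claim that
$$\|N\|_{W'}\le\|f\|_W.\tag{4.1}$$
Choose a weakly dense sequence $(\nu_k)$ in $V_1$, and put $N_k(y)=\int|f(x,y)|\,d\nu_k(x)$. By lower semicontinuity of the integral, $N=\sup_kN_k$.

Fix $m$, and let $k(y)$ be the least index at which $\max_{k\le m}N_k(y)$ is attained. For $\nu\in W'$ the measure $d\nu_{k(y)}(x)\,d\nu(y)$ belongs to $W$. Hence $\int\max_{k\le m}N_k\,d\nu\le\|f\|_W$, and (4.1) follows by monotone convergence.

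In particular $N$ is finite everywhere. Write $f_z(y)=f(z,y)$. Lemma 3.2 gives, for all real $y$,
$$|f_z(y)|\le K_1(z)N(y),\qquad \lim_{t\to\pm\infty}\frac{f_{it}(y)}{K_1(it)}=0.\tag{4.2}$$
Thus $f_z$ is admissible for $W'$, with $\|f_z\|_{W'}\le K_1(z)\|f\|_W$. Applying (a) in dimension $d-1$ to $f_z$ proves (a). $\Box$

**Proof of (b).** We first show that
$$\|f_{it}\|_{W'}=o(K_1(it)),\qquad t\to\pm\infty.\tag{4.3}$$
By (a) the functions $f_{it}/K_1(it)$ form a normal family on $\mathbf C^{d-1}$. By (4.2) they therefore tend to zero uniformly on compact subsets of $\mathbf R^{d-1}$.

They are also bounded by $N$. By the induction hypotheses (c) and (b), $N$ has a continuous determined majorant $F$. Let $\psi_m\ge0$ be continuous functions of compact support which increase to $1$. Since $F$ is determined, the functions $\nu\mapsto\int(1-\psi_m)F\,d\nu$ are continuous on the compact set $W'$. They decrease to zero, so by Dini's theorem they do so uniformly. This proves (4.3).

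Let $\sigma=\mu-\nu$ with $\mu,\nu\in W$. Let $p$ be a polynomial in $x$ of norm $1$ for the first moment problem. The $y$-marginals of $|p(x)|^2\mu$ and $|p(x)|^2\nu$ belong to $W'$, and $f_z$ is determined for $W'$ by induction. Hence
$$\int|p(x)|^2f_z(y)\,d\sigma=0 .$$
By linearity, the measure $f_z(y)\,d\sigma$ annihilates all polynomials in $x$. Put
$$T(z)=\int\frac{f_z(y)}{x-z}\,d\sigma(x,y).$$
The argument which gave (3.3) now gives
$$K_1(z)|T(z)|\le2\|f_z\|_{W'}/|\operatorname{Im}z| .$$
So $T(it)=o(1/|t|)$ by (4.3).

Finally consider
$$G(z)=\int\frac{f(x,y)-f(z,y)}{x-z}\,d\sigma(x,y).$$
By (4.2) the integrand is bounded by $|f(x,y)|+N(y)\max_{|\zeta-z|\le2}K_1(\zeta)$. The function $N$ is $|\sigma|$-integrable by (4.1). Hence $G$ is entire of type zero. As in (3.4), $-it\,G(it)\to\int f\,d\sigma$. Therefore $G\equiv0$ and $\int f\,d\sigma=0$. $\Box$

**Proof of (c).** For a finite set $S$ and $c'>\|f\|_W$, consider the polynomials $p\ge0$ with $L(p)\le c'$ and $p\ge f$ on $S$. By Lemma 2.2 such polynomials exist. Since $\|p\|_W=L(p)$, (a) shows that they are bounded by $c'\prod K_j(z_j)$. Their closure for locally uniform convergence is therefore compact.

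As in Proposition 2.3, these compact sets have a common element $F$. It is entire of type zero and majorizes $f$. By Fatou's lemma $\|F\|_W\le\|f\|_W$. $\Box$

**Proof of Theorem 1.3.** By (b) and (c) it only remains to show that a real determined $f$ is entire of type zero. Let $F_0$ be the majorant of $|f|$ given by (c). Then $f+F_0$ is non-negative, and it is determined by (b). Let $F$ be its majorant given by (c). The non-negative function $F-F_0-f$ has integral zero for every $\mu\in W$, so it vanishes everywhere. $\Box$

The characterization carries over to the moment problem of any measure $\rho$ with $c\pi\le\rho\le C\pi$, where $\pi\in W$ and $0<c<C$. Indeed, $\nu\mapsto(\nu+C\pi-\rho)/C$ maps its solutions into $W$, and $\nu\mapsto c\nu+\rho-c\pi$ maps $W$ into its solutions. Hence the two problems have the same admissible functions and the same determined functions. We make no claim about arbitrary moment problems in several variables.

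**5. Rigidity and Attachment.** The idea is to recover the functions
$$e_x(\mu)=\mu(\{x\})$$
from the convex structure of $V$. The following observation will be used repeatedly.

(D) *If $0\le\tau\le\mu\in V$ and $y\in\mathbf R$, there is a purely atomic positive measure $\tau^*$, vanishing near $y$, such that $\frac12\tau+\tau^*\in V$.*

Indeed, $\mu-\frac12\tau$ is indeterminate because it dominates $\frac12\mu$. Take for $\tau^*$ one of its N-extremal solutions whose support omits $y$.

In particular, $e_x$ and $e_y$ are not proportional when $x\ne y$.

We call a non-zero affine function $a\ge0$ on $V$ *extremal* if every affine function $b$ with $0\le b\le a$ is a multiple of $a$.

**Lemma 5.1.** *The extremal functions which attain their supremum at exactly one point of $V$ are precisely the positive multiples of the functions $e_x$.*

**Proof.** Let $a\ge0$ be affine on $V$. It is bounded, since $a(\sum_j2^{-j}\nu_j)\ge2^{-k}a(\nu_k)$ for every sequence $(\nu_j)_{j\ge1}$ in $V$.

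The function $a$ extends linearly to the real span of $V$. The extension is positive, because a positive measure in this span is a multiple of a solution. Let $M$ be the space of real measures $\tau$ such that $|\tau|$ is dominated by a multiple of a solution. By M. Riesz's extension theorem, $a$ extends further to a positive linear functional $\tilde a$ on $M$.

A polynomial $p\ge0$ satisfies $p(x)\le K(x)L(p)$ by (1.2). So Lemma 2.1 shows that every finite positive measure $\tau$ on a compact interval $I$ belongs to $M$, and that
$$\tilde a(\tau)\le(\sup a)(\max_IK)\,\tau(I).\tag{5.1}$$

We first show that $e_x$ has the stated properties. By (B) it has the unique maximizer $\mu_x$. Let $0\le a\le e_x$, let $\mu\in V$, and put $\tau=\mu-\mu(\{x\})\delta_x$. Apply (D) with $y=x$. Then $e_x$ vanishes at $\frac12\tau+\tau^*$, and hence so does $a$. Therefore $\tilde a(\tau)=0$, and $a(\mu)=\tilde a(\delta_x)e_x(\mu)$. Thus $e_x$ is extremal.

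Conversely, let $a$ be extremal. For a Borel set $E$ the function $\mu\mapsto\tilde a(1_E\mu)$ is affine and lies between $0$ and $a$. Hence
$$\tilde a(1_E\mu)=\lambda(E)a(\mu),\qquad\mu\in V,\tag{5.2}$$
where $\lambda$ is finitely additive and $\lambda(\mathbf R)=1$. By (5.1), $\lambda$ is countably additive on each bounded interval. There are two cases.

*Case 1: $\lambda$ does not vanish on all bounded sets.* On bounded sets $\lambda$ then agrees with a non-zero Radon measure. Suppose that the support of this measure contains two points $x\neq y$. Take $\mu$ with $a(\mu)>0$ and a compact neighbourhood $I$ of $x$ which omits $y$. Apply (D) to $\tau=1_I\mu$, and put $\mu'=\frac12\tau+\tau^*$. Then
$$a(\mu')\ge\tfrac12\lambda(I)a(\mu)>0 .$$
But $\mu'$ vanishes on a bounded neighbourhood $J$ of $y$, and $\lambda(J)>0$. So (5.2) gives $a(\mu')=0$, a contradiction.

The support is therefore a single point $x$. Now (5.2) with $E=\{x\}$ shows that $a$ is a positive multiple of $e_x$.

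*Case 2: $\lambda$ vanishes on all bounded sets.* Suppose that $a$ attains its supremum at $\mu$. We show that it has other maximizers. The function $k=\sum P_n(i)P_n$ belongs to $L^2(\mu)$, and $p(i)=\int pk\,d\mu$ for all polynomials $p$. Choose a Borel function $\eta:\mathbf R\to(0,1]$ which tends to zero at infinity so slowly that $\int|k|^2\eta^{-1}d\mu<\infty$. The Cauchy–Schwarz inequality gives
$$|p(i)|^2\le C\int|p|^2\eta\,d\mu .$$
By (A) the measure $\eta\mu$ is indeterminate.

For each measure $\nu$ with the same moments as $\eta\mu$, we have $\mu'=(1-\eta)\mu+\nu\in V$. By (5.2) with $E=\{|x|>R\}$,
$$a(\mu')\ge\Bigl(1-\sup_{|x|>R}\eta(x)\Bigr)a(\mu).$$
Letting $R\to\infty$ we see that all these measures $\mu'$ are maximizers. $\Box$

**Proof of Theorem 1.4.** Composition with $\Phi$ preserves the properties in Lemma 5.1. So there are a bijection $\varphi:\mathbf R\to\mathbf R$ and a function $w>0$ such that
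$$\Phi(\mu)(\{\varphi(x)\})=w(x)\,\mu(\{x\}),\qquad\mu\in V,\ x\in\mathbf R.\tag{5.3}$$
At this stage $\varphi$ and $w$ are not known to be measurable. Comparing maximizers, we see that $\Phi(\mu_x)$ is the N-extremal solution in $V'$ with an atom at $\varphi(x)$. In particular it is purely atomic.

Let $p\ne0$ be a polynomial, and put $f=w\,|p\circ\varphi|^2$. Let $L'$ be the functional of $V'$. By (5.3),
$$\sum_uf(u)\mu(\{u\})\le L'(|p|^2),\qquad\mu\in V,$$
with equality for every $\mu=\mu_x$. Proposition 2.3 gives $g\in\mathcal H$ with $|g|^2\ge f$ and $\|g\|^2\le L'(|p|^2)$. Summing against $\mu_x$ we find that $f(x)=|g(x)|^2$ for every $x$.

By linearity each $w\varphi^n$, $n\ge0$, is the restriction of an entire function $F_n$ of type zero. Since $F_n=F_0(F_1/F_0)^n$ is entire for all $n$, the quotient $F_1/F_0$ has no poles. Thus $\varphi$ and $w$ extend to entire functions.

The same argument applied to $\Phi^{-1}$ shows that $\varphi^{-1}$ and $1/(w\circ\varphi^{-1})$ extend to entire functions. Hence the extension of $\varphi$ is injective, and $\varphi(x)=\alpha x+\beta$. Moreover $F_0$ has no zeros and is of type zero, so it is constant. Comparing the total masses of $\mu_x$ and $\Phi(\mu_x)$ gives $w=1$.

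Thus $\Phi(\mu_x)$ is the image of $\mu_x$ under $\varphi$, and so $V'$ is the image of $V$. After a change of variable we may assume that $V'=V$ and that $\Phi$ preserves all atoms. We must show that $\Phi$ is the identity.

Write $\mu^c$ for the continuous part of $\mu$. The measures $\mu^c$ and $\Phi(\mu)^c$ have the same moments. So $\Phi(\mu)=\mu$ whenever $\mu^c$ has compact support or is zero.

For general $\mu$ let $\kappa=1_{[-R,R]}\mu^c$. By (D) we can form the solutions
$$\nu_1=\tfrac12\kappa+\kappa^*,\qquad\nu_2=\tfrac12(\mu-\kappa)+(\mu-\kappa)^* .$$
Then $\nu_1+\nu_2=\frac12\mu+\frac32\nu_0$, where $\nu_0\in V$ is purely atomic. Since $\Phi$ is affine and fixes $\nu_0$ and $\nu_1$,
$$\nu_1+\Phi(\nu_2)=\tfrac12\Phi(\mu)+\tfrac32\nu_0 .$$
Taking continuous parts gives $\Phi(\mu)^c\ge\kappa$. Letting $R\to\infty$ gives $\Phi(\mu)^c\ge\mu^c$. The total masses are equal, so $\Phi(\mu)=\mu$. $\Box$

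We can now describe all steps of the kind taken in [5].

**Corollary 5.2.** *Let $w\ge0$ be a Borel function with $\int w\,d\mu=1$ for some $\mu\in V$. The measures $w\mu$, $\mu\in V$, solve one and the same moment problem if and only if $w$ is entire of type zero and all the functions $x^nw$ are admissible. In this case*
$$w(x)=c\,x^m\lim_{R\to\infty}\prod_{0<|z_k|\le R}(1-x/z_k),\tag{5.4}$$
*where the $z_k$ are the zeros of $w$. The new problem is indeterminate, and unless $w\equiv1$ it has solutions which are not of the form $w\mu$.*

**Proof.** The equivalence is Theorem 1.1. Formula (5.4) follows from Hadamard's factorization and Lindelöf's theorem on functions of order one and minimal type [13].

Distinct N-extremal solutions give measures $w\mu$ with disjoint supports. So the new solution set $V'$ has more than one element.

Suppose that $V'=\{w\mu:\mu\in V\}$. Then $w$ has no real zeros, by (B) applied to $V'$. Hence $\mu\mapsto w\mu$ is an affine bijection, and by Theorem 1.4 it is induced by a change of variable $\varphi$. Comparing atoms gives $w(x)e_x=e_{\varphi^{-1}(x)}$. Therefore $\varphi$ is the identity and $w\equiv1$. $\Box$

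Thus every positive attachment is a finite or infinite product of Christoffel transformations, and no non-trivial attachment reaches all the solutions on the next rung. For the weight $\chi_t^2$ with real $t\neq0$, the last fact was observed in [5].

**6. The $q^{-1}$-Hermite Ladder.** When the recurrence coefficients grow geometrically, the determined functions can be read off from their Taylor series. Consider a symmetric problem with
$$xP_n=b_nP_{n+1}+b_{n-1}P_{n-1},\qquad\limsup_{n\to\infty}b_{n-1}/b_n<1,\tag{6.1}$$
and put $d_n=b_0\cdots b_{n-1}$. Berg and Szwarc [6] proved that such a problem is indeterminate and that
$$d_n^2\le s_{2n}\le Cd_n^2.\tag{6.2}$$
The coefficient estimate in the next proof is in the spirit of their work.

**Theorem 6.1.** *Assume (6.1). A function $f$ is determined if and only if $f(x)=\sum f_nx^n$ with*
$$\sum_{n=0}^\infty|f_n|\,d_{\lfloor n/2\rfloor}d_{\lceil n/2\rceil}<\infty.\tag{6.3}$$
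*In this case $\int f\,d\mu=\sum f_ns_n$ for all $\mu\in V$.*

**Proof.** By (6.2) and the Cauchy–Schwarz inequality, $\int|x|^nd\mu\le Cd_{\lfloor n/2\rfloor}d_{\lceil n/2\rceil}$. So (6.3) permits termwise integration.

For the converse write
$$P_n(x)=\sum_k(-1)^kv_{n,k}\frac{x^{n-2k}}{d_{n-2k}} .$$
Then $v_{n,0}=1$, and (6.1) gives
$$v_{n+1,k}=\frac{b_{n-2k}}{b_n}v_{n,k}+\frac{b_{n-1}}{b_n}v_{n-1,k-1},$$
where terms with indices out of range are zero. Fix $r<1$ larger than the upper limit in (6.1).

Suppose first that $b_{n-1}\le rb_n$ for all $n\ge1$. Induction on $n$ gives $0\le v_{n,k}\le r^k/(r^2;r^2)_k$. Also, if $j\ge i+2$, replacing $(i,j)$ by $(i+1,j-1)$ multiplies $d_id_j$ by $b_i/b_{j-1}\le r$. Hence
$$v_{n,k}\le Cr^k,\qquad d_{\lfloor(i+j)/2\rfloor}d_{\lceil(i+j)/2\rceil}\le Cr^{|i-j|/2}d_id_j.\tag{6.4}$$

In general, replace $b_n$ by $\max\{b_n,Ar^{-n}\}$ with $A$ large. The new sequence satisfies the ratio condition for all $n$, and it differs from the old one in only finitely many terms. So $d_n$ changes by a bounded factor. The moduli of the coefficients of the monic polynomials $d_nP_n$ can only increase. Therefore (6.4) holds for the original sequence as well.

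Let $g=\sum c_nP_n=\sum g_mx^m\in\mathcal H$. By (6.4),
$$|g_m|d_m\le C\sum_kr^k|c_{m+2k}|,$$
so the sequence $(g_md_m)$ is square summable. For $f=|g|^2$ the sum (6.3) is therefore at most
$$C\sum_{i,j}r^{|i-j|/2}\,|g_i|d_i\,|g_j|d_j<\infty .$$
By (3.2) every determined function is a linear combination of such squares. $\Box$

For the $q^{-1}$-Hermite polynomials $b_{n-1}^2=q^{-n}(1-q^n)/4$, and (6.3) becomes
$$\sum_{n=0}^\infty|f_n|\,2^{-n}q^{-n(n+2)/8}<\infty.\tag{6.5}$$
Let $M(u)$ be the maximum of $|f|$ on the circle $|x|=q^{-u}/2$. We have
$$2u^2-u-nu=2\bigl(u-\tfrac{n+1}{4}\bigr)^2-\tfrac{(n+1)^2}{8}.$$
The triangle inequality in one direction, and Cauchy's estimates on the intervals $n/4\le u\le(n+1)/4$ in the other, now show that (6.5) is equivalent to
$$\int_0^\infty M(u)\,q^{2u^2-u}\,du<\infty.\tag{6.6}$$

Let $|t|=q^{-\tau}$. On the circle $|x|=q^{-u}/2$ the function $\chi_t$ is $O(q^{-(u+\tau)(u+\tau+1)/2})$ as $u\to\infty$. It has exactly this order along every ray except the one through $-1/t$. So for $f=\chi_{t_1}\cdots\chi_{t_N}$ with $|t_j|=q^{-\tau_j}$, the integrand of (6.6) is comparable to
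$$q^{(2-N/2)u^2-(1+N/2+\tau_1+\dots+\tau_N)u}.$$
By Theorems 1.1 and 6.1, this product is admissible exactly when $N\le3$, or $N=4$ and $|t_1t_2t_3t_4|<q^3$.

Thus (1.1) has no analogue with five or more non-trivial factors which is valid for all solutions. Moreover, for $N=4$ only finitely many of the functions $x^nf$ are admissible. So the polynomial ladder built from the functions $\chi_t$ ends with three factors.

Finally consider the log-normal moments $q^{-n^2/2}$ of Stieltjes and Wigert, cf. [8]. Their symmetrization has
$$b_{2n-2}^2=q^{-2n+3/2},\qquad b_{2n-1}^2=q^{-2n+1/2}(1-q^n),$$
so (6.1) holds. We apply Theorem 6.1 to $f(x^2)$ and use (6.2). It follows that a Borel function has the same finite expectation for all distributions on $[0,\infty)$ with these moments if and only if it is a power series $\sum f_nx^n$ with $\sum|f_n|q^{-n^2/2}<\infty$.

**References**

[1] N. I. Akhiezer, *The Classical Moment Problem and Some Related Questions in Analysis*, Oliver and Boyd, Edinburgh, 1965.

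[2] A. Baranov, R. Bessonov and V. Kapustin, Symbols of truncated Toeplitz operators, *J. Funct. Anal.* 261 (2011), 3437–3456.

[3] C. Berg, Moment problems and polynomial approximation, *Ann. Fac. Sci. Toulouse Math.* (6), numéro spécial Stieltjes (1996), 9–32.

[4] C. Berg and J. P. R. Christensen, Density questions in the classical theory of moments, *Ann. Inst. Fourier* 31 (1981), 99–114.

[5] C. Berg and M. E. H. Ismail, $q$-Hermite polynomials and classical orthogonal polynomials, *Canad. J. Math.* 48 (1996), 43–63.

[6] C. Berg and R. Szwarc, Inverse of infinite Hankel moment matrices, *SIGMA* 14 (2018), 109.

[7] L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, Englewood Cliffs, 1968.

[8] T. S. Chihara, *An Introduction to Orthogonal Polynomials*, Gordon and Breach, New York, 1978.

[9] K. Isii, On sharpness of Tchebycheff-type inequalities, *Ann. Inst. Statist. Math.* 14 (1962), 185–197.

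[10] M. E. H. Ismail and D. R. Masson, $q$-Hermite polynomials, biorthogonal rational functions, and $q$-beta integrals, *Trans. Amer. Math. Soc.* 346 (1994), 63–116.

[11] D. P. Kimsey and M. Putinar, Moment indeterminateness: the Marcel Riesz variational principle, arXiv:2307.16018.

[12] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems*, Amer. Math. Soc., Providence, 1977.

[13] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, Amer. Math. Soc., Providence, 1980.

[14] M. Putinar and K. Schmüdgen, Multivariate determinateness, *Indiana Univ. Math. J.* 57 (2008), 2931–2968.

[15] M. Riesz, Sur le problème des moments. Troisième note, *Ark. Mat. Astr. Fys.* 17 (1923), no. 16.

[16] K. Schmüdgen, *The Moment Problem*, Graduate Texts in Mathematics 277, Springer, Cham, 2017.
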